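\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ob}[thm]{Observation}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\size}[1]{\lVert#1\rVert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{How to eat $4/9$ of a pizza by induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alice and Bob take turns eating the pieces of an unevenly sliced pizza, always next to the gap left so far. Knauer, Micek and Ueckerdt, and independently Cibulka, Kyn\v{c}l, M\'esz\'aros, Stola\v{r} and Valtr, proved that Alice, who moves first, can secure $\frac49$ of the pizza. We give a short proof in which an induction on the number of pieces replaces the nested strategies of the earlier arguments.
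\end{abstract}

\maketitle

\section{The Problem}

\noindent A \emph{pizza} is a cyclic sequence of pieces of non-negative sizes, separated by \emph{cuts}. Alice and Bob eat it up according to three rules:
\begin{enumerate}
 \item The first move is Alice's, and she may take whichever piece she likes;
 \item From then on Bob and Alice take turns, one piece per turn;
 \item Every piece but the first must have a neighbor that is already gone.
\end{enumerate}
We write $\size{S}$ for the total size of a set $S$ of pieces, and $v(P)$ for the largest total size that Alice can guarantee herself on the pizza $P$. How small can $v(P)$ be compared with $\size{P}$? We will show that $v(P)\geq\frac49\size{P}$ always holds.

An \emph{interval} is a possibly empty run of consecutive pieces. Intervals and pizzas are called \emph{odd} or \emph{even} according to their number of pieces. Coloring an interval alternately divides it into two \emph{classes}. In an odd interval $I$ we call the class of the end pieces \emph{red} and the other class \emph{green}, and we denote their sizes by $r(I)$ and $g(I)$.

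After the first move the uneaten pieces form an interval, and each move removes one of its end pieces. A player \emph{follows} the opponent by always taking the uneaten neighbor of the piece the opponent has just taken.

\begin{ob}\label{ob:classes}
 Let $U$ be the uneaten interval at some time after the first move. If $U$ is odd, the player who is not to move can get all its green pieces. If $U$ is even, the player to move can get either class of $U$.
\end{ob}

\begin{proof}
 In the odd case, following keeps both ends red whenever the opponent is to move. In the even case, take the end piece of the desired class. The rest of that class is the green class of the odd interval that remains.
\end{proof}

This settles the even pizzas.

\begin{prop}\label{prop:even}
 Every even pizza $P$ satisfies $v(P)\geq\frac12\size{P}$.
\end{prop}

\begin{proof}
 Color $P$ alternately. Alice starts in a class of size at least $\frac12\size{P}$ and collects the rest of it by Observation~\ref{ob:classes}.
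\end{proof}

The constant $\frac49$ comes from an odd pizza, found by Brown and Brown~\cite{BB} and by Winkler (see~\cite{KMU}). We check it along the lines of~\cite[Section~3]{CKMSV}. Nothing later depends on this example.

\begin{prop}\label{prop:example}
 Bob can secure $\frac59$ of the pizza formed by the three blocks
 \[
  (0,1,0,1,0),\qquad (0,1,0,2,0),\qquad (0,2,0,2,0).
 \]
\end{prop}

\begin{proof}
 The blocks have sizes $2$, $3$ and $4$, so Bob needs $5$. If Alice opens with a zero, she leaves an even interval of size $9$. One of its classes has size at least $5$, and Bob takes it.

 Otherwise she opens with a positive piece. Let $q$ be the size of the other positive piece of the same block, and let $B,B'$ be the other two blocks. In a suitable direction the uneaten interval reads $(0,q,0),B,B',(0)$. Bob takes the last zero and follows Alice until she finishes $(0,q,0)$ or $B'$. During this time all positive pieces eaten go to him. He then faces an even interval with the positive pieces of $B$ in one class and all other positive pieces in the other, and he may choose his class. If $B'$ was finished, he can thus reach $\size{B}+\size{B'}\geq5$. If $(0,q,0)$ was finished, he can reach $q+\max\{\size{B},\size{B'}\}$, which is at least $1+4$ or $2+3$.
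\end{proof}

The game was invented by Daniel Brown in 1996~\cite{BB}. In 2008 Peter Winkler conjectured that no pizza is worse for Alice than the one above. This was proved by Knauer, Micek and Ueckerdt~\cite{KMU} and, independently, by Cibulka, Kyn\v{c}l, M\'esz\'aros, Stola\v{r} and Valtr~\cite{CKMSV}. Brown and Brown~\cite[4.7]{BB} sketch a third proof, which reduces the statement to a finite problem.

Our outline comes from~\cite{KMU} and~\cite{CKMSV}. Both papers split the pizza into three odd intervals, treat one interval as a smaller pizza, and average several outcomes. The auxiliary bound in Proposition~\ref{prop:quarter} and the weights of our two averages are taken from~\cite[Sections~2.3 and~2.5]{CKMSV}. In both papers, however, only strategies of a special form are carried over from the smaller pizza. Such strategies have to be built by hand. This requires median pieces, a second partition inside the first, and separate cases according to whether following already wins half of the smaller pizza.

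The new point here is that \emph{every} strategy can be carried over. The smaller pizza can then be left to an induction hypothesis, and none of those constructions is needed. In Section~\ref{sec:split} we obtain the three intervals from a parity count and one minimization. Section~\ref{sec:within} carries over the strategy, and Section~\ref{sec:best} contains the induction and the theorem. No outside result is used.

\section{Splitting the pizza}\label{sec:split}

\noindent Opening an odd pizza at a cut $C$ turns it into an odd interval. We call the red pieces of this interval \emph{red for $C$} and denote their total size by $h(C)$. These numbers describe what Alice earns by following.

\begin{ob}\label{ob:follow}
 Suppose that an odd interval $E$ of an odd pizza has been eaten, and that Alice follows Bob from now on. Then she gains a further $h(C)-r(E)$, where $C$ is some cut that splits the uneaten interval into two even intervals. The end pieces of $E$ are red for $C$.
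\end{ob}

\begin{proof}
 Each round removes two adjacent pieces from one end of the uneaten interval, the outer one for Bob and the inner one for Alice. So the two ends meet at a cut $C$, each having advanced by an even number of pieces. Counted from $C$ in either direction, Alice has received the first piece, the third piece, and so on. These are the pieces outside $E$ that are red for $C$. Since both parts are even, the end pieces of $E$ are red for $C$, so $E$ contributes $r(E)$ to $h(C)$.
\end{proof}

\begin{defn}
 A pizza $P$ is \emph{bad} if $v(P)<\frac12\size{P}$.
\end{defn}

Bad pizzas are odd by Proposition~\ref{prop:even}, and they are the only ones we have to worry about.

\begin{lem}\label{lem:split}
 Every bad pizza $P$ has cuts $C_1,C_2,C_3$ that split it into three odd intervals and satisfy the following for $i=1,2,3$:
 \begin{enumerate}
  \item[(a)] $h(C_i)\leq v(P)$;
  \item[(b)] $h(C_i)\leq h(C)$ whenever $C_i$ and $C$ enclose an even interval that lies within one of the three intervals.
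 \end{enumerate}
\end{lem}

\begin{proof}
 Call a cut $C$ \emph{light} if $h(C)\leq v(P)$. Every piece is red for some light cut. Otherwise, by Observation~\ref{ob:follow}, starting with this piece and following would guarantee Alice more than $v(P)$.

 The light cuts split $P$ into intervals, and an odd number of these are odd. Suppose that only one of them, $K$, is odd. As all the others are even, every light cut colors $K$ in the same way, with red ends. So $K$ can have no green piece, that is, it is a single piece. But then every piece of $P$ is red for one of the two light cuts bounding $K$. This gives $\size{P}\leq 2v(P)$, although $P$ is bad.

 Hence at least three of the intervals are odd. Going clockwise, take the cuts at which three successive odd ones begin. These are three light cuts that split $P$ into three odd intervals. Among all triples with this property choose $C_1,C_2,C_3$ so that $h(C_1)+h(C_2)+h(C_3)$ is smallest. Then (a) holds. In the situation of (b), replacing $C_i$ by $C$ keeps the three intervals odd. If $h(C)<h(C_i)$, then $C$ is light and the sum decreases, a contradiction.
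\end{proof}

For a bad pizza we fix such cuts and write $h_i=h(C_i)$, numbered so that $h_1\leq h_2\leq h_3$. Let $I_i$ be the interval opposite $C_i$, that is, the one bounded by the other two cuts. Put $r_i=r(I_i)$ and $g_i=g(I_i)$. The cut $C_i$ reverses the colors of $I_i$ and keeps those of the other two intervals, so
\begin{equation}\label{eq:h}
 h_i=g_i+r_j+r_k \qquad\text{for }\{i,j,k\}=\{1,2,3\}.
\end{equation}
Any cut $C$ splits one of the three intervals into an odd and an even part. Therefore (b) gives
\begin{equation}\label{eq:min}
 h_1\leq h(C)\qquad\text{for every cut }C.
\end{equation}

\section{A Pizza Within The Pizza}\label{sec:within}

\noindent Let $P_i$ be the odd pizza obtained from $I_i$ by gluing its two ends together. Alice can pretend to play on $P_i$ until an end piece of $I_i$ is eaten. At that moment she needs to know only one thing about her strategy: its guarantee would survive if Bob took all the remaining green pieces. The next lemma extends the plugging lemma of~\cite[Section~4]{KMU} and the two-phase argument of~\cite[Section~2.4]{CKMSV} to arbitrary strategies.

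\begin{lem}\label{lem:within}
 If $P$ is bad and $\{i,j,k\}=\{1,2,3\}$, then
 \[
  v(P)\geq v(P_i)-r_i+\min\{h_j,h_k\}.
 \]
\end{lem}

\begin{proof}
 Alice opens in $I_i$ and plays an optimal strategy for $P_i$ until either player eats an end piece of $I_i$. Up to then the two games offer the same moves. By symmetry we may assume that the eaten interval $E\subseteq I_i$ now begins at $C_j$. Let $a$ be the amount Alice has eaten, and let $\rho$ be the total size of the red pieces of $I_i$ that lie in $E$.

 In the game on $P_i$, Bob could now get all uneaten green pieces of $I_i$, by Observation~\ref{ob:classes}. Indeed, either he is to move and $I_i\setminus E$ is even, or Alice is to move and $I_i\setminus E$ is odd with red ends. As her strategy guarantees $v(P_i)$ against this play too,
 \begin{equation}\label{eq:stop}
  v(P_i)\leq a+r_i-\rho.
 \end{equation}

 We return to $P$. If Alice is to move, she eats the next piece of $I_i$. It is red, so $a$ and $\rho$ grow by the same amount and \eqref{eq:stop} remains true. We may therefore assume that Bob is to move, so that $E$ is odd and $\rho=r(E)$. From now on Alice follows Bob. By Observation~\ref{ob:follow} and \eqref{eq:stop} she ends with
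 \[
  a+h(C)-\rho\;\geq\; v(P_i)-r_i+h(C),
 \]
 where $C$ is at an even distance from both ends of the interval
 \[
  \underbrace{\;I_i\setminus E\;}_{\text{even}}
  \;\overset{C_k}{\Big|}\;
  \underbrace{\quad I_j\quad}_{\text{odd}}
  \;\overset{C_i}{\Big|}\;
  \underbrace{\quad I_k\quad}_{\text{odd}}
  \;\overset{C_j}{\Big|}\;.
 \]
 If $C$ lies in $I_i\setminus E$ or in $I_j$, it is at an even distance from $C_k$. If it lies in $I_k$, it is at an even distance from $C_j$. In either case Lemma~\ref{lem:split}(b) yields $h(C)\geq\min\{h_j,h_k\}$.
\end{proof}

\section{Best Of Three -- The $4/9$ Bound}\label{sec:best}

\noindent For a bad pizza $P$ we use Lemma~\ref{lem:split}(a) with $i=3$, and Lemma~\ref{lem:within} with $i=1$ and with $i=3$. By \eqref{eq:h} and $h_1\leq h_2\leq h_3$ they read
\begin{align}
 v(P)&\geq r_1+r_2+g_3, \label{eq:A}\\
 v(P)&\geq v(P_1)+g_2+r_3, \label{eq:B}\\
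 v(P)&\geq v(P_3)+g_1+r_2. \label{eq:C}
\end{align}
The first two of these drive the induction.

\begin{prop}\label{prop:quarter}
 If $I$ is an odd interval and $P$ is the pizza obtained by gluing its ends together, then
 \[
  v(P)\geq\tfrac12\,g(I)+\tfrac14\,r(I).
 \]
\end{prop}

\begin{proof}
 The right-hand side equals $\frac12\size{P}-\frac14h(C)$, where $C$ is the glued cut. So there is nothing to prove unless $P$ is bad. In that case $P_1$ has fewer pieces than $P$, and by induction $v(P_1)\geq\frac12g_1$. Adding \eqref{eq:A} and \eqref{eq:B} gives
 \[
  2v(P)\geq r_1+r_2+r_3+\tfrac12g_1+g_2+g_3=\size{P}-\tfrac12g_1.
 \]
 Finally, $g_1\leq h_1\leq h(C)$ by \eqref{eq:h} and \eqref{eq:min}.
\end{proof}

All three together give the theorem.

\begin{thm}\label{thm:main}
 Every pizza $P$ satisfies $v(P)\geq\frac49\size{P}$.
\end{thm}

\begin{proof}
 We may assume that $P$ is bad. By Proposition~\ref{prop:quarter} we have $v(P_1)\geq\frac12g_1+\frac14r_1$ and $v(P_3)\geq\frac12g_3$. Adding \eqref{eq:A}, \eqref{eq:B} and \eqref{eq:C} with weights $3$, $4$ and $2$, we obtain
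 \begin{align*}
  9v(P)&\geq 3(r_1+r_2+g_3)+4\bigl(\tfrac12g_1+\tfrac14r_1+g_2+r_3\bigr)+2\bigl(\tfrac12g_3+g_1+r_2\bigr)\\
  &=4\size{P}+r_2\;\geq\;4\size{P}.\qedhere
 \end{align*}
\end{proof}

\medskip

\noindent\textbf{Final remarks.} By Proposition~\ref{prop:example} the constant $\frac49$ cannot be improved. For the three blocks of that example we have $r_1=r_2=r_3=0$ and $(g_1,g_2,g_3)=(2,3,4)$, and each of the three brackets in the last proof equals $4$.

Optimal play was used only to shorten the wording. Let $t$ be the maximum, over all pieces $p$, of the smallest $h(C)$ such that $p$ is red for $C$. Alice gets at least $t$ by starting with a maximizing piece and following, and Section~\ref{sec:split} holds with $t$ in place of $v(P)$. The proof of Lemma~\ref{lem:within} accepts any strategy for $P_i$, with its guarantee in place of $v(P_i)$. Read in this way, the argument is an explicit recursive construction of a strategy for Alice.

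Cibulka et al.~\cite{CKMSV} show in addition that Alice can reach $\frac49$ while departing from following at most twice. That refinement is not part of Theorem~\ref{thm:main}, and the induction does not give it, since each level of the recursion may add one such move.

\end{document}
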